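# Divergence of the fluctuation conductivity of the XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kubo conductivity of the XY model with Langevin dynamics in dimension $d=2,3$. We prove that it diverges as the critical temperature is approached from above, at least as $(T-T_c)^{-(4-d)/2}$ and at least as the power $4-d$ of a moment correlation length. This establishes, as lower bounds and with no perturbative assumption, the laws predicted by Aslamazov and Larkin and, in the plane, by Halperin and Nelson. We also prove that in the whole Berezinskii–Kosterlitz–Thouless phase, critical point included, the conductivity is of the exact order of the inverse frequency.

## 1. Introduction

Consider the XY model on the $d$-dimensional lattice, with the Langevin dynamics

$$
d\theta_x=-\beta\sum_{y\sim x}\sin(\theta_x-\theta_y)\,dt+\sqrt2\,dB_x,\qquad \theta_x\in\mathbb R/2\pi\mathbb Z, \tag{1.1}
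$$

where $\beta=1/T$ and the $B_x$ are independent Brownian motions. This is the phase-only form of the time-dependent Ginzburg–Landau equation for a superconductor. It also describes an array of Josephson junctions with on-site damping. The bond $(x,y)$ carries the supercurrent $\beta\sin(\theta_y-\theta_x)$. The linear response of this current to a uniform electric field defines a conductivity $\sigma(\lambda)$ at Laplace frequency $\lambda$.

A classical prediction is that the resistance starts to disappear before the transition is reached. Aslamazov and Larkin [AL] found, in the Gaussian approximation, that fluctuations contribute

$$
\sigma(0)\sim \xi^{4-d}\sim (T-T_c)^{-(4-d)/2},\qquad T\downarrow T_c, \tag{1.2}
$$

where $\xi$ is the correlation length. That approximation fails close to $T_c$. For $d=2$ the transition is of Berezinskii–Kosterlitz–Thouless (BKT) type, and Halperin and Nelson [HN] argued from the motion of free vortices that still

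$$
\sigma(0)\sim\xi^2, \tag{1.3}
$$

now with an essential singularity of $\xi$. Formula (1.3) is a standard experimental test of the BKT transition in films and arrays. To our knowledge it was not known that $\sigma(0)$ diverges at all, in either dimension.

We prove here that (1.2) and (1.3) hold as lower bounds. The conductivity is defined in Section 2, and the result is Theorem 3.2. The exponent $4-d$ is obtained for the correlation length $\xi_p$ defined by a moment of small order $p$ of the two-point function. For the inverse mass we obtain the smaller exponents $4/3$ in $d=2$ and $3/5$ in $d=3$. We do not prove a matching upper bound on $\sigma(0)$.

The mechanism is the following. Suppose that two blocks of spins of side $L$, at distance of order $L$, are correlated. Then rotating one block against the other has a cost of order one, so the stiffness at scale $L$ is at least $L^{2-d}$. A local reversible dynamics needs a time $L^2$ to undo this twist. The conductivity is a stiffness multiplied by a time, so it should be at least $L^{4-d}$.

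To make this rigorous, in Section 4 we write $\lambda\sigma(\lambda)$ as the cost of a uniform twist, optimized over a random corrector. We use the corrector to bound the cost of any slowly varying twist. The outcome is a Bogoliubov inequality in which the bare stiffness $\beta$ is replaced by $\lambda\sigma(\lambda)$, with $\lambda\sim L^{-2}$ (Propositions 4.3 and 4.4). In Section 5 we apply it to block spins, and deduce that the susceptibility cannot keep growing on scales where $\sigma$ is small. Appendix A contains the finite propagation estimate behind the time scale $L^2$. Appendix B shows that there is no static contribution to $\sigma$ above $T_c$. Appendix C extends the lower bounds to rotors with inertia.

In the physics literature, dynamic scaling gives $\sigma(0)\sim\xi^{z+2-d}$, where $z$ is the dynamic exponent [FFH]. The frequency dependence in the plane is described in [AHNS]. Our exponents are those of $z=2$, which is the expected value in $d=2$. In $d=3$, $z$ is expected to be slightly larger.

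On the mathematical side, the closest dynamical result is the bound $z\ge2$ on relaxation times of Masaoka, Soejima and Watanabe [MSW], based on an inequality of Gosset and Huang [GH]. It does not control the overlap of the current with the slow modes, which is what a bound on $\sigma$ requires. The closest static results are the lower bounds of Chayes [Ch] on the spin-wave stiffness and of Lammers [La] on the fluctuations of the dual height function in the BKT phase.

Our tools have separate origins. Integration by parts along rotations goes back to Mermin [Me] and Aizenman and Simon [AS]. The operator on vector fields is that of Helffer and Sjöstrand [HS]. Its correctors were used for convex gradient models in [NS, GOS]; here the potential is not convex. Localizing a function of an operator through the wave equation is the method of Cheeger, Gromov and Taylor [CGT].

## 2. Stochastic Dynamics

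Fix $\beta>0$ and an even integer $N\geq4$, and let $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$. Bonds are the pairs $b=(x,x+e_i)$, and we write $\nabla_bg=\nabla_ig(x)=g(x+e_i)-g(x)$. A *vector potential* is a real function $A$ on the bonds. Set

$$
H_A(\theta)=-\beta\sum_b\cos(\nabla_b\theta+A_b),\qquad Z(A)=\int e^{-H_A}\,d\theta .
$$

Let $H=H_0$ and $d\mu=Z(0)^{-1}e^{-H}d\theta$. We denote expectation under $\mu$ by $\langle\cdot\rangle$, the norm of $L^2(\mu)$ by $\|\cdot\|$, and $\partial/\partial\theta_x$ by $\partial_x$. The generator of (1.1),

$$
S=\sum_x e^{H}\partial_xe^{-H}\partial_x,
$$

is self-adjoint and nonpositive in $L^2(\mu)$. Define

$$
j_b=\beta\sin\nabla_b\theta,\qquad a_b=\beta\cos\nabla_b\theta,\qquad J_A=\sum_bA_bj_b .
$$

The static response to $A$ is the quadratic form

$$
\Gamma(A)=-\frac{d^2}{ds^2}\Big|_{s=0}\log Z(sA)=\sum_b\langle a_b\rangle A_b^2-\langle J_A^2\rangle. \tag{2.1}
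$$

Let $\mathbf e$ be the indicator of the bonds in direction $e_1$. Then $J=J_{\mathbf e}$ is the total current, and $\Upsilon_N=N^{-d}\Gamma(\mathbf e)$ is the helicity modulus.

Start from $\mu$ and replace $H$ by $H_{\varepsilon\mathbf e}$ at time $0$. To first order in $\varepsilon$, the law at time $t$ has density $1-\varepsilon J+\varepsilon e^{tS}J$ with respect to $\mu$. The mean current per bond is therefore $\varepsilon\big(\Upsilon_N+N^{-d}\langle J\,e^{tS}J\rangle\big)$. The electric field is the time derivative of the vector potential, so the conductivity is given by the Kubo formula

$$
\sigma_N(\lambda)=\frac{\Upsilon_N}{\lambda}+N^{-d}\big\langle J\,(\lambda-S)^{-1}J\big\rangle,\qquad\lambda>0. \tag{2.2}
$$

**Proposition 2.1.** *We have $\Gamma(A)\ge0$ for every $A$. The function $\sigma_N(\lambda)$ is nonincreasing, and $\lambda\sigma_N(\lambda)$ is nondecreasing with values in $[0,\beta]$.*

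*Proof.* The Fourier coefficients of $e^{\beta\cos(\cdot)}$ are positive. Expanding every bond factor gives $Z(A)\le Z(0)$, hence $\Gamma\ge0$. By the spectral theorem,

$$
\sigma_N(\lambda)=\int_{[0,\infty)}\frac{\nu_N(dE)}{\lambda+E}, \tag{2.3}
$$

where $\nu_N$ is a positive measure of mass $\Upsilon_N+N^{-d}\langle J^2\rangle=\langle a_b\rangle\le\beta$. The claims follow. ∎

Let $G_N(x)=\langle\cos(\theta_0-\theta_x)\rangle$. By Proposition 2.1 and compactness, there are sequences $N\to\infty$ along which $\sigma_N$ and $G_N$ converge pointwise. For each $\beta$ we fix any such sequence and call the limits $\sigma$ and $G$. None of our constants depends on this choice. The DC conductivity is the monotone limit

$$
\sigma(0)=\lim_{\lambda\downarrow0}\sigma(\lambda)\in[0,\infty].
$$

**Remark 2.2.** The conductivity at real frequency $\omega>0$ is (2.3) evaluated at $\lambda=-i\omega$. The sum of its real and imaginary parts is at least $\sigma_N(\omega)$. So lower bounds on $\sigma$ also bound its modulus.

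## 3. Critical Behavior and Main Result

From now on $d\in\{2,3\}$ and

$$
\alpha=\frac{4-d}{2}.
$$

Constants $c,C>0$ depend only on $d$, and $|x|$ is the supremum norm. We identify points of $\mathbb Z^d$ near the origin with points of $\mathbb T_N$.

### 3.1 Preliminaries about the XY model

Let $\langle\cdot\rangle_n$ be the XY measure in the box $\{|x|\le n\}$ with free boundary conditions, and set

$$
\kappa_n=\sum_{|x|=n}\langle\cos(\theta_0-\theta_x)\rangle_n,\qquad \chi_L=\sum_{|x|\le L}G(x),\qquad\chi=\sum_{x}G(x).
$$

The critical point is $\beta_c=\sup\{\beta:\kappa_n<1\text{ for some }n\ge1\}$. It is positive, and it is finite by [FSS, FS]. We use the following classical facts.

**Theorem 3.1.**

1. *(Ginibre [Gi].) $G_N\ge0$, and two-point functions increase with the couplings. In particular $\kappa_n\le\sum_{|x|=n}G(x)$.*
2. *(Lee–Yang property [DN] and Newman's inequality [Ne].) If $B\subset\mathbb T_N$ and $X=\sum_{x\in B}\cos\theta_x$, then $\langle X^4\rangle\le3\langle X^2\rangle^2$. By rotation invariance, $M=\sum_{x\in B}e^{i\theta_x}$ satisfies $\langle|M|^4\rangle\le2\langle|M|^2\rangle^2$.*
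3. *(Simon–Lieb–Rivasseau [Si, Li, Ri]; see also [EL1].) For $|z|>n$,*
$$G_N(z)\le\sum_{|x|=n}\langle\cos(\theta_0-\theta_x)\rangle_n\,G_N(z-x).$$
4. *(Infrared bound [FSS].) $\widehat G_N(k)\le C/(\beta|k|^2)$ for every nonzero $k\in[-\pi,\pi)^d$ of the dual torus.*
5. *(Mean-field bound; see [FFS].) $\chi\ge c/(\beta_c-\beta)$ for $\beta<\beta_c$.*

Iterating item 3 gives, whenever $\kappa_n<1$,

$$
G_N(z)\le\kappa_n^{\lfloor(|z|-1)/n\rfloor},\qquad z\neq0. \tag{3.1}
$$

So for $\beta<\beta_c$ the two-point function decays exponentially, uniformly in $N$. Since $\kappa_n$ is continuous in $\beta$, we have $\kappa_n\ge1$ for all $n$ when $\beta\ge\beta_c$. By item 1,

$$
\chi_L\ge L\qquad\text{for }\beta\ge\beta_c. \tag{3.2}
$$

Thus $\beta_c$ is the point where the susceptibility diverges. We also have

$$
\chi_L\le CL^2\qquad\text{for }\beta_c/2\le\beta<\beta_c. \tag{3.3}
$$

For $d=2$ this follows from $G\le1$. For $d=3$, (3.1) lets us pass to the limit in item 4. If $B$ is a cube of side $2L$, then

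$$
\chi_L\le L^{-3}\sum_{x,y\in B}G(x-y)\le CL^{-3}\int_{[-\pi,\pi]^3}\frac{|\widehat{\mathbf 1}_B(k)|^2}{|k|^2}\,dk\le CL^2.
$$

For $\beta<\beta_c$, the correlation length of order $p>0$ and the inverse mass are defined by

$$
\xi_p=\Big(\frac1\chi\sum_x|x|^pG(x)\Big)^{1/p},\qquad\frac1\xi=\liminf_{n\to\infty}\Big(-\frac1n\log G(ne_1)\Big).
$$

### 3.2 Divergence of the conductivity

For $\beta<\beta_c$ we have $\Upsilon_N\to0$ (Appendix B). In this phase, therefore, $\sigma$ is the usual Green–Kubo integral of the current autocorrelation.

**Theorem 3.2.**

1. *Let $\beta_c/2\le\beta<\beta_c$ and $0<p<\alpha$. There is $c_p>0$, depending only on $p$ and $d$, such that*
$$1+\sigma(0)\ge c_p\,\xi_p^{\,4-d}. \tag{3.4}$$
*Moreover,*
$$1+\sigma(0)\ge c\,\chi^{(4-d)/2}\ge c'\,(\beta_c-\beta)^{-(4-d)/2}, \tag{3.5}$$
*and*
$$1+\sigma(0)\ge c\,\xi^{4/3}\quad(d=2),\qquad 1+\sigma(0)\ge c\,\xi^{3/5}\quad(d=3). \tag{3.6}$$
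2. *If $d=2$ and $\beta\ge\beta_c$, then for every $\lambda>0$*
$$\frac c\lambda\le\sigma(\lambda)\le\frac\beta\lambda. \tag{3.7}$$
3. *If $d=3$ and $\beta=\beta_c$, then $\limsup_{\lambda\downarrow0}\lambda^{1/2}\sigma(\lambda)>0$.*

In particular, the resistivity $1/\sigma(0)$ tends to zero as $\beta\uparrow\beta_c$.

All the statements come from one inequality, Proposition 5.2. It bounds the growth of $\chi_L$ between two consecutive dyadic scales by a constant times $\big((1+\sigma(L^{-2}))/L^{4-d}\big)^{1/2}$. If $\sigma(0)$ is finite, these bounds are summable beyond the scale $(1+\sigma(0))^{1/(4-d)}$, so that scale dominates the correlation length. If $\beta\ge\beta_c$, then $\chi_L$ never stops growing, and $\sigma$ must be large.

**Remark 3.3.** For $d=2$, the recent preprint [OAI] proves that $\sqrt{\beta_c-\beta}\,\log\xi^{\rm free}\to A_{XY}\in(0,\infty)$, where $\xi^{\rm free}$ is the inverse mass of the free state. By Ginibre's inequality $\xi^{\rm free}\le\xi$. With (3.6) this gives

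$$
\frac1{\sigma(0)}\le\exp\Big(-\frac{\frac43A_{XY}-o(1)}{\sqrt{\beta_c-\beta}}\Big).
$$

This is the form of the Halperin–Nelson resistance law, in which the predicted constant is $2A_{XY}$. We use [OAI] nowhere else.

**Remark 3.4.** At high temperature the dynamics has a spectral gap uniformly in $N$ [BB], so $\sigma(0)<\infty$ by (2.3). We do not prove that $\sigma(0)$ is finite for all $\beta<\beta_c$. Proposition 5.2, however, concerns the finite quantity $\sigma(\lambda)$, $\lambda>0$. For example, let $d=2$ and $\beta\le\beta_c$, and let $L\ge C$ be a scale at which $\chi_{16L}\ge\frac32\chi_{8L}$. Then Propositions 5.2 and 2.1 give

$$
\frac{c}{\lambda+L^{-2}}\le\sigma(\lambda)\le\frac\beta\lambda\qquad\text{for all }\lambda>0.
$$

So above $T_c$ the response stays inductive down to frequencies of order $L^{-2}$, as predicted in [AHNS].

## 4. Correctors

In this section $N$ is fixed. A *vector field* is a family $u=(u_x)_{x\in\mathbb T_N}$ of real functions of $\theta$. We use the scalar product $(u,v)=\sum_x\langle u_xv_x\rangle$ and write $\|u\|^2=(u,u)$. A function $\varphi:\mathbb T_N\to\mathbb R$ is regarded as a vector field that does not depend on $\theta$, so $\|\varphi\|$ is its $\ell^2$ norm.

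The gradient $Df=(\partial_xf)_x$ has adjoint

$$
\delta u=\sum_x(u_x\partial_xH-\partial_xu_x),
$$

and $-S=\delta D$. Let $K$ be the Hessian of $H$, acting on vector fields by multiplication:

$$
(u,Kv)=\sum_b\langle a_b\nabla_bu\,\nabla_bv\rangle,\qquad\|K\|\le4d\beta .
$$

The Helffer–Sjöstrand operator is $\mathcal L=-S+K$, where $S$ acts on each component. It is self-adjoint and elliptic. Differentiating $Sf$ gives

$$
D(-S)=\mathcal LD. \tag{4.1}
$$

For a vector potential $A$ and a smooth vector field $w$, define

$$
\mathcal E(A,w)=\sum_{x,y}\big\langle(\partial_yw_x)^2\big\rangle+\sum_b\big\langle a_b(A_b+\nabla_bw)^2\big\rangle .
$$

Notice that

$$
\mathcal E(\nabla\varphi,w)=\big(\varphi+w,\mathcal L(\varphi+w)\big). \tag{4.2}
$$

Although $a_b$ changes sign, this quadratic form is nonnegative.

**Lemma 4.1.** *We have $\mathcal E(A,w)\ge\Gamma(A)+\|J_A+\delta w\|^2\ge0$. In particular $\|\delta u\|^2\le(u,\mathcal Lu)$, so $\mathcal L\ge0$.*

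*Proof.* Since $\partial_y\delta w=\delta(\partial_yw)+(Kw)_y$, we have

$$
\|\delta w\|^2=(w,D\delta w)=\sum_{x,y}\langle\partial_xw_y\,\partial_yw_x\rangle+(w,Kw)\le\sum_{x,y}\langle(\partial_yw_x)^2\rangle+(w,Kw).
$$

Moreover,

$$
\langle J_A\,\delta w\rangle=(DJ_A,w)=\sum_b\langle a_bA_b\nabla_bw\rangle. \tag{4.3}
$$

Expand $\|J_A+\delta w\|^2$ and add (2.1) to get the first inequality. The second is Proposition 2.1. The last claim is the case $A=0$. ∎

We now express the conductivity through $\mathcal E$. For $\lambda>0$, the *corrector* is

$$
w^\lambda=-D(\lambda-S)^{-1}J.
$$

It is smooth. It is also covariant under translations, because $J$ and $S$ are translation invariant.

**Lemma 4.2.** *We have*

$$
\mathcal E(\mathbf e,w^\lambda)+\lambda\|w^\lambda\|^2=N^d\lambda\sigma_N(\lambda),\qquad\big\langle(w_0^\lambda)^2\big\rangle\le\sigma_N(\lambda).
$$

*Proof.* Write $w=w^\lambda$. By (4.1), $(\lambda+\mathcal L)w=-DJ$. Using (4.3),

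$$
\begin{aligned}
\mathcal E(\mathbf e,w)+\lambda\|w\|^2&=N^d\langle a_b\rangle+2(DJ,w)+(w,(\lambda+\mathcal L)w)\\
&=N^d\langle a_b\rangle+(DJ,w)\\
&=N^d\langle a_b\rangle-\big\langle J\,(-S)(\lambda-S)^{-1}J\big\rangle\\
&=N^d\langle a_b\rangle-\langle J^2\rangle+\lambda\big\langle J\,(\lambda-S)^{-1}J\big\rangle .
\end{aligned}
$$

By (2.1) and (2.2), this is $N^d\lambda\sigma_N(\lambda)$. The second claim follows from $\mathcal E\ge0$ and $\|w\|^2=N^d\langle w_0^2\rangle$. ∎

Define the cost of a general vector potential at frequency $\lambda$ by

$$
\mathcal F_\lambda(A)=\inf_{w}\big\{\mathcal E(A,w)+\lambda\|w\|^2\big\},
$$

where the infimum is over smooth vector fields. By Lemma 4.1, $\mathcal F_\lambda^{1/2}$ is a seminorm. Write $A^i(x)=A_{(x,x+e_i)}$, and set

$$
\|A\|^2=\sum_i\|A^i\|^2,\qquad\|\nabla A\|^2=\sum_{i,k}\|\nabla_kA^i\|^2.
$$

**Proposition 4.3.** *For every $A$ and every $\lambda>0$,*

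$$
\mathcal F_\lambda(A)\le d\,\lambda\sigma_N(\lambda)\,\|A\|^2+2d\beta\big(1+\sigma_N(\lambda)\big)\|\nabla A\|^2 .
$$

*Proof.* By the triangle inequality and lattice symmetry, it suffices to prove the bound without the factor $d$ when $A^1=g$ and the other components vanish. Put $w=w^\lambda$, and take as test field $(gw)_x=g(x)w_x$.

Expand $\mathcal E(A,gw)+\lambda\|gw\|^2$. By translation invariance, no expectation depends on the position of the site or bond. Each term is therefore a constant multiple of $\|g\|^2$ or of

$$
\sum_xg(x)g(x+e_i)=\|g\|^2-\tfrac12\|\nabla_ig\|^2 .
$$

Let $b_i=(0,e_i)$. The mixed sum in direction $e_i$ appears with coefficient $-2\langle a_{b_i}w_0w_{e_i}\rangle$. For $i=1$ it also appears with coefficient $2\langle a_{b_1}w_{e_1}\rangle$. After the substitution above, the total coefficient of $\|g\|^2$ is found by taking $g\equiv1$. By Lemma 4.2 it equals $\lambda\sigma_N(\lambda)$. We obtain the identity

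$$
\mathcal E(A,gw)+\lambda\|gw\|^2=\lambda\sigma_N(\lambda)\|g\|^2+\sum_{i=1}^d\langle a_{b_i}w_0w_{e_i}\rangle\|\nabla_ig\|^2-\langle a_{b_1}w_{e_1}\rangle\|\nabla_1g\|^2 .
$$

Since $|a_b|\le\beta$, Lemma 4.2 bounds the two expectations in absolute value by $\beta\sigma_N(\lambda)$ and $\beta\sigma_N(\lambda)^{1/2}$. Their sum is at most $2\beta(1+\sigma_N(\lambda))$. ∎

The classical Bogoliubov inequality reads $|(\varphi,Df)|\le\beta^{1/2}\|\nabla\varphi\|\,\|f\|$. The next proposition improves it when $f$ does not depend on the spins near the region where $\varphi$ varies.

**Proposition 4.4.** *Let $L\ge1$ be an integer and $\lambda=16d\beta/L^2$. Let $V\subset\mathbb T_N$, and let $\varphi$ be constant on the ball of radius $L$, for the graph distance, around each point of $V$. If $f$ is smooth and depends only on $(\theta_x)_{x\in V}$, then*

$$
|(\varphi,Df)|\le\big(2\mathcal F_\lambda(\nabla\varphi)\big)^{1/2}\|f\|+2^{-L}\|\varphi\|\,\|Df\| .
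$$

*Proof.* Let $\tau=\lambda^{-1/2}$ and define the random rotation

$$
u=\frac1\tau\int_0^\tau\cos\big(t\sqrt{\mathcal L}\big)\varphi\,dt=\frac{\sin(\tau\sqrt{\mathcal L})}{\tau\sqrt{\mathcal L}}\,\varphi .
$$

It is smooth, because it lies in the domain of every power of $\mathcal L$.

For $E\ge0$ and $s\in\mathbb R$ we have

$$
\tau^{-2}\sin^2(\tau\sqrt E)\le\min(E,\lambda)\le\frac{2\lambda E}{\lambda+E},\qquad\frac{\lambda E}{\lambda+E}\,s^2=\min_{r\in\mathbb R}\big\{E(s+r)^2+\lambda r^2\big\}.
$$

Hence, by Lemma 4.1, the spectral theorem and (4.2),

$$
\|\delta u\|^2\le(u,\mathcal Lu)\le2\big(\varphi,\lambda\mathcal L(\lambda+\mathcal L)^{-1}\varphi\big)\le2\mathcal F_\lambda(\nabla\varphi).
$$

By Lemma A.1, $\|\mathbf 1_V(u-\varphi)\|\le2^{-L}\|\varphi\|$. The components of $Df$ vanish outside $V$, so

$$
(\varphi,Df)=\langle f\,\delta u\rangle+\big(\mathbf 1_V(\varphi-u),Df\big).
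$$

The Cauchy–Schwarz inequality concludes the proof. ∎

**Remark 4.5.** Lemma 4.1 also gives $\Gamma(A)\le\mathcal F_\lambda(A)$. Let $N\to\infty$ and then $\lambda\downarrow0$ in Proposition 4.3. For finitely supported $A$ we get

$$
\limsup_N\Gamma(A)\le2d\beta\,(1+\sigma(0))\,\|\nabla A\|^2 .
$$

So the conductivity dominates the diamagnetic susceptibility, which is also predicted in [HN] to grow like $\xi^2$. For $d=2$, $\Gamma(A)$ is a variance of the dual height function [EL2]. A near-critical lower bound on this variance at scale $\xi$, in the spirit of [La], would replace $4/3$ by $2$ in (3.6). We do not prove such a bound here.

## 5. Block Spin Estimates

Fix an integer $L\ge1$, let $B=\{0,\dots,L-1\}^d$, and set

$$
M_y=\sum_{x\in B+y}e^{i\theta_x},\qquad m(y)=\big\langle\operatorname{Re}(M_0\overline{M_y})\big\rangle=\sum_zh(z-y)\,G_N(z),
$$

where $h(z)=\prod_{i=1}^d(L-|z_i|)_+$.

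**Lemma 5.1.** *If $N>100L$ and $5L\le|y|\le17L$, then*

$$
m(y)\le C\,L^{-\alpha}\Big[1+\beta+\beta\,\sigma_N\big(16d\beta/L^2\big)\Big]^{1/2}m(0).
$$

*Proof.* Fix a smooth function $\zeta$ on $\mathbb R^d$, equal to $1$ on $[-2,2]^d$ and supported in $(-3,3)^d$. Let $\varphi(x)=\zeta(x/L)$. Then $\varphi=1$ within distance $L$ of $B$, and $\varphi=0$ within distance $L$ of $B+y$. Moreover,

$$
\|\varphi\|^2\le CL^d,\qquad\|\nabla\varphi\|^2\le CL^{d-2},\qquad\|\nabla\nabla\varphi\|^2\le CL^{d-4}.
$$

With $\lambda=16d\beta/L^2$, Proposition 4.3 gives

$$
\mathcal F_\lambda(\nabla\varphi)\le C\beta\big(1+\sigma_N(\lambda)\big)L^{d-4}. \tag{5.1}
$$

Take $V=B\cup(B+y)$ and $f=\operatorname{Im}(M_0\overline{M_y})$. Since $\sum_{x\in B}\partial_xM_0=iM_0$, we have $(\varphi,Df)=m(y)$. By Cauchy–Schwarz and item 2 of Theorem 3.1,

$$
\|f\|^2\le\langle|M_0|^4\rangle\le2\,m(0)^2 .
$$

We have $|\partial_xf|\le|M_y|$ for $x\in B$, and $|\partial_xf|\le|M_0|$ for $x\in B+y$. Since $G_N\ge0$, also $m(0)\ge L^d$. Therefore

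$$
\|Df\|^2\le2L^dm(0)\le2\,m(0)^2 .
$$

Proposition 4.4 and (5.1) now yield

$$
\frac{m(y)}{m(0)}\le C\big[\beta(1+\sigma_N(\lambda))\big]^{1/2}L^{-\alpha}+CL^{d/2}2^{-L}.
$$

The last term is at most $CL^{-\alpha}$. ∎

**Proposition 5.2.** *For every $\beta>0$ and every integer $L\ge1$,*

$$
\chi_{16L}-\chi_{8L}\le C\,L^{-\alpha}\Big[1+\beta+\beta\,\sigma\big(16d\beta/L^2\big)\Big]^{1/2}\chi_{8L}.
$$

*Proof.* Let $N\to\infty$ in Lemma 5.1, and keep the notation $m$ for the limit. For every $z$,

$$
\sum_{y\in L\mathbb Z^d}h(z-y)=L^d .
$$

If $8L<|z|\le16L$ and $h(z-y)>0$, then $7L<|y|<17L$. Since $G\ge0$,

$$
\chi_{16L}-\chi_{8L}\le L^{-d}\sum_{y\in L\mathbb Z^d,\ 7L<|y|<17L}m(y).
$$

The sum has at most $33^d$ terms. Apply the lemma to each of them, and use $m(0)\le L^d\chi_{8L}$. ∎

We can now prove the main theorem.

*Proof of Theorem 3.2, item 1.* We may assume that $\sigma(0)<\infty$. Let

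$$
L_0=\big\lceil(1+\sigma(0))^{1/(2\alpha)}\big\rceil,\qquad R_k=8\cdot2^kL_0\quad(k\ge0).
$$

Then

$$
L_0^{2\alpha}\le C\,(1+\sigma(0)). \tag{5.2}
$$

Since $\beta\le\beta_c$ and $\sigma(\lambda)\le\sigma(0)$, Proposition 5.2 with $L=2^kL_0$ gives

$$
\chi_{R_{k+1}}-\chi_{R_k}\le C\,2^{-\alpha k}\chi_{R_k}. \tag{5.3}
$$

The product $\prod_k(1+C2^{-\alpha k})$ converges. So, by (3.3),

$$
\chi\le C\chi_{R_0}\le CL_0^2. \tag{5.4}
$$

Together with (5.2) and item 5 of Theorem 3.1, this proves (3.5).

For $p<\alpha$, (5.3) gives

$$
\sum_x|x|^pG(x)\le R_0^p\,\chi+C\sum_{k\ge0}R_{k+1}^p\,2^{-\alpha k}\chi\le C_pL_0^p\,\chi,
$$

with $C_p$ depending only on $p$ and $d$. Hence $\xi_p\le C_p^{1/p}L_0$, and (3.4) follows from (5.2).

The shell $R_k<|x|\le R_{k+1}$ consists of $R_k$ spheres $\{|x|=n\}$. By (5.3), (5.4) and item 1 of Theorem 3.1, one of these spheres satisfies

$$
\kappa_n\le\frac{C2^{-\alpha k}L_0^2}{R_k}\le CL_0\,2^{-(1+\alpha)k}.
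$$

Choose the smallest $k$ for which the right-hand side is at most $e^{-1}$. Then $2^k\le CL_0^{1/(1+\alpha)}$, and (3.1) gives

$$
\xi\le n\le CL_0^{(2+\alpha)/(1+\alpha)}.
$$

By (5.2), $1+\sigma(0)\ge c\,\xi^{2\alpha(1+\alpha)/(2+\alpha)}$. The exponent is $4/3$ for $\alpha=1$ and $3/5$ for $\alpha=1/2$. This proves (3.6). ∎

*Proof of Theorem 3.2, items 2 and 3.* Let $\beta\ge\beta_c$. There are infinitely many $L=2^k$ with $\chi_{16L}\ge\frac32\chi_{8L}$. Otherwise $\chi_{2^k}=O((3/2)^k)$, which contradicts (3.2).

For such $L$, set $\lambda_L=16d\beta/L^2$. Proposition 5.2 gives

$$
1+\beta+\beta\sigma(\lambda_L)\ge cL^{2\alpha}.
$$

Letting $L\to\infty$ along these scales, we obtain

$$
\limsup_{\lambda\downarrow0}\lambda^\alpha\sigma(\lambda)\ge c\,\beta^{\alpha-1}.
$$

For $d=3$ this is item 3. For $d=2$ we have $\alpha=1$, and $\lambda\sigma(\lambda)$ is nondecreasing and bounded by $\beta$. This gives (3.7). ∎

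## Appendix A. Finite speed of propagation

**Lemma A.1.** *Let $L$, $V$ and $\varphi$ be as in Proposition 4.4. For $0\le t\le L/(4\sqrt{d\beta})$,*

$$
\big\|\mathbf 1_V\big(\cos(t\sqrt{\mathcal L})\varphi-\varphi\big)\big\|\le2^{-L}\|\varphi\|.
$$

*Proof.* The field $v(t)=\cos(t\sqrt{\mathcal L})\varphi$ solves $v''-Sv=-Kv$, with $v(0)=\varphi$ and $v'(0)=0$. Let

$$
P(t)=\frac{\sin(t\sqrt{-S})}{\sqrt{-S}}.
$$

This operator acts on each component separately, and $\|P(t)\|\le t$. Since $S\varphi=0$, iterating Duhamel's formula gives $v=\sum_{n\ge0}v^{(n)}$, where

$$
v^{(0)}=\varphi,\qquad v^{(n)}(t)=-\int_0^tP(t-s)Kv^{(n-1)}(s)\,ds .
$$

By induction,

$$
\|v^{(n)}(t)\|\le\frac{(4d\beta t^2)^n}{(2n)!}\|\varphi\|\le\frac{(L/2)^{2n}}{(2n)!}\|\varphi\|.
$$

The component $(Kw)_x$ depends only on the differences $w_y-w_x$ with $y\sim x$. So, by induction again, $v^{(n)}_x=0$ whenever $n\ge1$ and $\varphi$ is constant on the ball of radius $n$ around $x$. Thus $\mathbf 1_Vv^{(n)}=0$ for $1\le n\le L$.

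For $n>L$,

$$
\frac{(L/2)^{2n}}{(2n)!}\le\Big(\frac{eL}{4n}\Big)^{2n}\le2^{-n}.
$$

Summing over $n>L$ proves the lemma. ∎

## Appendix B. The helicity modulus in the disordered phase

**Lemma B.1.** *If $\beta<\beta_c$, then $\Upsilon_N\to0$ as $N\to\infty$.*

*Proof.* Let $Q$ and $Q'$ be the sets of bonds $(x,x+e_1)$ with $x_1=0$ and $x_1=N/2$ respectively. The partition function, and hence $\Gamma$, does not change when a gradient is added to $A$. Both $N\mathbf 1_Q$ and $N\mathbf 1_{Q'}$ differ from $\mathbf e$ by a gradient. Polarizing (2.1), we get

$$
N^d\Upsilon_N=-N^2\sum_{b\in Q,\ b'\in Q'}\langle j_bj_{b'}\rangle .
$$

Given all the cosines $\cos\theta_x$, the signs of the $\sin\theta_x$ form a ferromagnetic Ising model. So the conditional expectation of $\sin\theta_x\sin\theta_z$ is nonnegative, and

$$
|\langle\cos\theta_{x'}\cos\theta_{z'}\sin\theta_x\sin\theta_z\rangle|\le\langle\sin\theta_x\sin\theta_z\rangle=\tfrac12G_N(x-z).
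$$

The product $j_bj_{b'}$ is $\beta^2$ times a signed sum of four such terms, with $x\in b$ and $z\in b'$. Therefore

$$
\Upsilon_N\le2\beta^2N^d\max_{|x|\ge N/2-1}G_N(x),
$$

which tends to zero by (3.1). ∎

## Appendix C. Rotors with inertia

For $\gamma\ge0$, consider the dynamics

$$
d\theta_x=p_x\,dt,\qquad dp_x=-\partial_xH\,dt-\gamma p_x\,dt+\sqrt{2\gamma}\,dB_x .
$$

It preserves the product of $\mu$ and the standard Gaussian measure. Let $S_\gamma$ be its generator, and define $\sigma_N^\gamma$ by (2.2) with $S_\gamma$ in place of $S$. The following comparison is of a standard type; see [HP] for a single particle.

**Lemma C.1.** *For every $\lambda>0$,*

$$
\sigma_N^\gamma(\lambda)\ge(\lambda+\gamma)\,\sigma_N\big(\lambda(\lambda+\gamma)\big).
$$

*Proof.* Let $F=(\lambda-S_\gamma)^{-1}J$. Let $\bar F$ and $F_x$ be the conditional expectations of $F$ and $p_xF$ given $\theta$. Keeping only the Hermite components of degree zero and one in $p$,

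$$
\langle JF\rangle=\lambda\|F\|^2+\gamma\sum_x\|\partial_{p_x}F\|^2\ge\lambda\|\bar F\|^2+(\lambda+\gamma)\sum_x\|F_x\|^2 .
$$

For a smooth $f=f(\theta)$,

$$
\langle Jf\rangle=\langle F\,(\lambda-S_\gamma^*)f\rangle=\lambda\langle\bar Ff\rangle+\sum_x\langle F_x\,\partial_xf\rangle .
$$

By Cauchy–Schwarz,

$$
\langle Jf\rangle^2\le\langle JF\rangle\Big(\lambda\|f\|^2+\frac{\|Df\|^2}{\lambda+\gamma}\Big).
$$

Choose $f=(\lambda+\gamma)\big(\lambda(\lambda+\gamma)-S\big)^{-1}J$. The last factor then equals $\langle Jf\rangle$, so $\langle JF\rangle\ge\langle Jf\rangle$. Divide by $N^d$ and add $\Upsilon_N/\lambda$ to both sides. ∎

Consequently, for $\gamma>0$, the bounds (3.4)–(3.6) remain valid with $\sigma(0)$ replaced by $\gamma^{-1}\liminf_{\lambda\downarrow0}\liminf_N\sigma_N^\gamma(\lambda)$, where $N$ runs along the sequence fixed in Section 2. The lower bound in (3.7) holds for every $\gamma\ge0$, including the Hamiltonian case $\gamma=0$.

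## References

[AS] M. Aizenman, B. Simon, Local Ward identities and the decay of correlations in ferromagnets, *Comm. Math. Phys.* 77 (1980).

[AHNS] V. Ambegaokar, B. I. Halperin, D. R. Nelson, E. D. Siggia, Dynamics of superfluid films, *Phys. Rev. B* 21 (1980).

[AL] L. G. Aslamazov, A. I. Larkin, The influence of fluctuation pairing of electrons on the conductivity of normal metal, *Phys. Lett. A* 26 (1968).

[BB] R. Bauerschmidt, T. Bodineau, A very simple proof of the LSI for high temperature spin systems, *J. Funct. Anal.* 276 (2019).

[Ch] L. Chayes, Discontinuity of the spin-wave stiffness for the two-dimensional XY model, *Comm. Math. Phys.* 197 (1998).

[CGT] J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, *J. Differential Geom.* 17 (1982).

[DN] F. Dunlop, C. M. Newman, Multicomponent field theories and classical rotators, *Comm. Math. Phys.* 44 (1975).

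[EL1] D. van Engelenburg, M. Lis, An elementary proof of phase transition in the planar XY model, *Comm. Math. Phys.* 399 (2023).

[EL2] D. van Engelenburg, M. Lis, On the duality between height functions and continuous spin models, arXiv:2303.08596.

[FFS] R. Fernández, J. Fröhlich, A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory*, Springer, 1992.

[FFH] D. S. Fisher, M. P. A. Fisher, D. A. Huse, Thermal fluctuations, quenched disorder, phase transitions, and transport in type-II superconductors, *Phys. Rev. B* 43 (1991).

[FSS] J. Fröhlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, *Comm. Math. Phys.* 50 (1976).

[FS] J. Fröhlich, T. Spencer, The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, *Comm. Math. Phys.* 81 (1981).

[GOS] G. Giacomin, S. Olla, H. Spohn, Equilibrium fluctuations for ∇φ interface model, *Ann. Probab.* 29 (2001).

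[Gi] J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* 16 (1970).

[GH] D. Gosset, Y. Huang, Correlation length versus gap in frustration-free systems, *Phys. Rev. Lett.* 116 (2016).

[HP] M. Hairer, G. A. Pavliotis, From ballistic to diffusive behavior in periodic potentials, *J. Stat. Phys.* 131 (2008).

[HN] B. I. Halperin, D. R. Nelson, Resistive transition in superconducting films, *J. Low Temp. Phys.* 36 (1979).

[HS] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case, *J. Stat. Phys.* 74 (1994).

[La] P. Lammers, A dichotomy theory for the height functions of the BKT transition, arXiv:2211.14365.

[Li] E. H. Lieb, A refinement of Simon's correlation inequality, *Comm. Math. Phys.* 77 (1980).

[MSW] R. Masaoka, T. Soejima, H. Watanabe, Rigorous lower bound on dynamical exponents in gapless frustration-free systems, arXiv:2406.06415; Rigorous lower bound of the dynamical critical exponent of the Ising model, arXiv:2502.09908.

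[Me] N. D. Mermin, Absence of ordering in certain classical systems, *J. Math. Phys.* 8 (1967).

[NS] A. Naddaf, T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, *Comm. Math. Phys.* 183 (1997).

[Ne] C. M. Newman, Inequalities for Ising models and field theories which obey the Lee–Yang theorem, *Comm. Math. Phys.* 41 (1975).

[OAI] OpenAI, Essential singularity of the correlation length in the planar XY model, preprint, October 2026, github.com/openai/math.

[Ri] V. Rivasseau, Lieb's correlation inequality for plane rotors, *Comm. Math. Phys.* 77 (1980).

[Si] B. Simon, Correlation inequalities and the decay of correlations in ferromagnets, *Comm. Math. Phys.* 77 (1980).
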